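\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\bbox}{\hfill $\Box$\medskip}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lest}{\le_{\rm st}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks
\begin{document}

\title{{\bf\Large Sharp bounds for the Dickman approximation of the running time of Quickselect at every rank}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C_{n,m}$ count the comparisons Quickselect uses to find the element of rank $m$ among $n$, let $W_{n,m}=C_{n,m}/n-1$, and let $D$ have the Dickman distribution. With $\mu_{n,m}=E[W_{n,m}]-E[D]$, which is known in closed form, we prove that the Wasserstein distance satisfies
\[
|\mu_{n,m}|\le d_1(W_{n,m},D)\le |\mu_{n,m}|+\frac{13}{n}\quad\mbox{for all $n\ge m\ge1$.}
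\]
For $m=2$, where Goldstein's bound of order $\log n/n$ had no matching lower bound, the true order is $1/n$, and we find the limit of $nd_1(W_{n,2},D)$. For $3\le m\le (n+1)/2$ we show that
\[
d_1(W_{n,m},D)=\mu_{n,m}+\frac{c_m}{n^2}
\]
up to an error that is, uniformly in $m$, smaller than every power of $1/n$, where $c_m=2+e^\gamma$ for all large $m$. We also show that the Kolmogorov distance is $(2e^{-\gamma}|m-2|\log(n/m)+O(m))/n$, and determine the order of both distances for all $n$ and $m$.
\end{abstract}

\section{Introduction}
Let $W$ be a non-negative random variable, and let $U,U_1,U_2,\ldots$ be uniform on $[0,1]$, all independent. The Dickman transformation replaces the law of $W$ by that of $W^*=_dU(W+1)$. Its only fixed point is the Dickman distribution, the law of
\begin{equation}\label{eq:perp}
D=U_1+U_1U_2+U_1U_2U_3+\cdots.
\end{equation}
This variable has mean one. We write $F$ for its distribution function and $p$ for its density. On $[0,\infty)$ one has $p=e^{-\gamma}\rho$, where $\gamma$ is Euler's constant and $\rho$ is the function introduced by Dickman \cite{Di} in the study of integers without large prime factors. We use the following standard facts, see \cite[Chapter III.5]{Te}. The density equals $e^{-\gamma}$ on $[0,1]$, is positive, continuous and non-increasing on $[0,\infty)$, and satisfies
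\begin{equation}\label{eq:p}
xp(x)=\int_0^1p(x-v)\,dv,
\end{equation}
and both $p$ and $p'$ decay faster than any exponential.

Hoare's Quickselect algorithm \cite{Ho} finds the element of rank $m$ in a list of $n$ distinct numbers. It compares a uniformly chosen pivot with the rest of the list. It stops if the pivot is the element sought, and otherwise starts again on the side of the pivot that contains that element. Let $C_{n,m}$ be the total number of comparisons, and put
\[
W_{n,m}=\frac1nC_{n,m}-1,\qquad F_{n,m}(x)=P(W_{n,m}\le x),\qquad \mu_{n,m}=E[W_{n,m}]-1.
\]
As $C_{n,m}=_dC_{n,n+1-m}$, nothing is lost by taking $m\le(n+1)/2$. The Wasserstein and Kolmogorov distances $d_1$ and $d_K$ between two variables are, respectively, the $L^1$ and $L^\infty$ distances between their distribution functions. Equivalently, $d_1(X,Y)$ is the minimum of $E|X-Y|$ over all couplings, and the supremum of $|Eh(X)-Eh(Y)|$ over smooth $h$ with $|h'|\le1$.

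Hwang and Tsai \cite{HT} proved that $W_{n,m}$ tends to $D$ in distribution when $m=o(n)$. Goldstein \cite{Go} obtained the bounds
\begin{equation}\label{eq:old}
d_1(W_{n,1},D)\le\frac{8\log(n/2)+10}{n},\qquad d_1(W_{n,m},D)\le\frac{(46m+8)\log(n/m)+54m+8}{n},
\end{equation}
and showed that the order $\log n/n$ is correct for each fixed $m\ne2$. For $m=1$, Bhattacharjee and Schulte \cite{BS} showed that the Kolmogorov distance has this order as well. These results leave open the rate for $m=2$, the sharp constants, and the Kolmogorov rate for $m\ge2$.

Our first theorem determines the Wasserstein distance to within $13/n$ at every rank. Throughout, $h_n=\sum_{k=1}^n1/k$, and {\em all constants implied by the $O$ notation are absolute}.

\begin{theorem}\label{thm:main}
For all $n\ge m\ge1$,
\[
|\mu_{n,m}|\le d_1(W_{n,m},D)\le|\mu_{n,m}|+\frac{13}{n}.
\]
Moreover $d_1(W_{n,1},D)=2h_n/n$ for $n\ge1$, and $d_1(W_{n,2},D)\le9/n$ for $n\ge2$.
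\end{theorem}

So there is no logarithm when $m=2$. The next two theorems identify the remainder in Theorem \ref{thm:main}.

\begin{theorem}\label{thm:two}
Let $\psi(x)=\int_1^2(1/v-1/2)p(x-v)\,dv$. For $n\ge2$,
\[
d_1(W_{n,2},D)=\frac{\kappa}{n}+O\left(\frac{\log^2n}{n^2}\right)\quad\mbox{where}\quad\kappa=\int_0^\infty\!\!\int_3^4\big|(t+\log2)p(x)-\psi(x)\big|\,dt\,dx,
\]
and $4<\kappa\le3+2\log2$.
\end{theorem}

\begin{theorem}\label{thm:three}
For $m\ge3$ let
\[
c_m=2\int_{-1}^\infty\big(b_m(t)-e^{-\gamma}t^+\big)^+dt\quad\mbox{where}\quad b_m(t)=1+\sum_{k\ge m}P(C_{k,m}\le t+1).
\]
Then $2+e^\gamma\le c_m<\infty$, with $c_m=2+e^\gamma$ for all sufficiently large $m$, and
\[
d_1(W_{n,m},D)=\mu_{n,m}+\frac{c_m}{n^2}+O\big(e^{-n^{1/50}}\big)\quad\mbox{for all $3\le m\le(n+1)/2$.}
\]
\end{theorem}

We also obtain the first correction to the distribution function. It gives the Kolmogorov distance, and shows that the logarithm in the Wasserstein distance is caused by the centering alone.

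\begin{theorem}\label{thm:kol}
For $1\le m\le(n+1)/2$ and $x\ge0$,
\begin{equation}\label{eq:edge}
F_{n,m}(x)=F(x)-\frac{2(m-2)}{n}\,p(x)\log^+\frac{n(x\wedge1)}{m}+\varepsilon_{n,m}(x),
\end{equation}
where the $L^1$ and $L^\infty$ norms of $\varepsilon_{n,m}$ are $O(m/n)$. Further,
\[
d_K(W_{n,m},D)=\frac{2e^{-\gamma}|m-2|\log(n/m)+O(m)}{n}\quad\mbox{and}\quad d_1(W_{n,m}-\mu_{n,m},D)=O\left(\frac mn\right).
\]
\end{theorem}

\begin{corollary}\label{cor:order}
For all $1\le m\le(n+1)/2$, both $d_1(W_{n,m},D)$ and $d_K(W_{n,m},D)$ lie between two absolute positive multiples of $(1+|m-2|\log(n/m))/n$.
\end{corollary}

The quantity $\mu_{n,m}$ in these results is explicit, by the following formula.

\begin{theorem}[Knuth \cite{Kn}]
For $n\ge m\ge1$,
\[
E[C_{n,m}]=2[n+3+(n+1)h_n-(m+2)h_m-(n-m+3)h_{n-m+1}].
\]
\end{theorem}
Thus $n\mu_{n,1}=-2h_n$, $n\mu_{n,2}=-4+2/n$, and in general
\begin{align}
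n\mu_{n,m}&=2(m-2)(h_n-h_m)+6-8h_m+2(n-m+3)(h_n-h_{n-m+1})\nonumber\\
&=2(m-2)\log(n/m)+O(m).\label{eq:mu}
\end{align}
In particular, Theorem \ref{thm:main} replaces the coefficients of the logarithms in \eqref{eq:old} by the best possible value $2|m-2|$.

The proofs have two ingredients. A stochastic comparison between ranks reduces Theorems \ref{thm:main} and \ref{thm:three} to ranks at most three. We then compare the running time, through its generating function, with an integer valued version of $nD$. That variable is the fixed point of a discrete Dickman transformation, and its properties are collected in the next result.

\begin{theorem}\label{thm:T}
Let $T=\sum_{j=1}^nj\xi_j$, where the $\xi_j$ are Poisson with means $1/j$, independent of each other and of $U$, and let $q(x)=P(T=x)$. For integers $x\ge1$,
\begin{equation}\label{eq:qrec}
xq(x)=\sum_{j=1}^nq(x-j)\quad\mbox{and}\quad x\big(q(x-1)-q(x)\big)=q(x-1-n),
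\end{equation}
and $q(x)\le q(x-1)\le1/n$ and $q(x-1)-q(x)\le1/n^2$. One has $T=_d\lfloor U(T+n+1)\rfloor$, and there is a coupling in which
\begin{equation}\label{eq:Tcoup}
nD-1\le T\le(n+1)D.
\end{equation}
Lastly,
\begin{equation}\label{eq:Tfine}
nq(\lfloor nx\rfloor)=p(x)+O(e^{-x}/n)\ \mbox{ for $x\ge0$},\quad\mbox{and}\quad d_1\big(T+U,(n+\tfrac12)D\big)\le\frac1{6n}.
\end{equation}
\end{theorem}

Section \ref{sec:quick} analyzes the algorithm and proves Theorem \ref{thm:main}. Theorems \ref{thm:two} and \ref{thm:three} are proved in Section \ref{sec:fine}, and Theorem \ref{thm:kol} and its corollary in Section \ref{sec:kol}. The proof of Theorem \ref{thm:T}, which does not depend on the other sections, is in Section \ref{sec:T}.

Among related papers, Gr\"ubel and R\"osler \cite{GR} find the limit law when $m/n$ converges to an arbitrary quantile. In that setting Kodaj and M\'ori \cite{KM} use stochastic domination to reduce a Wasserstein distance to a difference of means; see also the account in \cite{FH}. The identity for $m=1$ in Theorem \ref{thm:main} is an instance of their idea, and we do not claim it as new. Stein's method for the Dickman approximation of weighted sums is developed in \cite{BG}, \cite{BS} and \cite{Bh}, and \cite{BT} proves a sharp local limit theorem for a Bernoulli sum close to the one that arises here when $m=1$.

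\section{The Quickselect Method and the Proof of Theorem \ref{thm:main}}\label{sec:quick}
The first stage always costs $n-1$ comparisons, so we work with
\[
X_{n,m}=C_{n,m}-(n-1)=nW_{n,m}+1.
\]
Run the algorithm until the pivot first has rank at most $m$. Let $I$ be that rank and $K$ the size of the list from which this pivot was drawn. The probability that the successive list sizes are $n>v_1>\cdots>v_s\ge m$ and that $I=i$ is $1/(nv_1\cdots v_s)$. Since $\prod_{j=m}^{n-1}j/(j+1)=m/n$, it follows that the indicators $B_j$, $m\le j<n$, that size $j$ occurs up to this time are independent with $P(B_j=1)=1/(j+1)$, and that $I$ is independent of them and uniform on $\{1,\ldots,m\}$. The size $K$ is the least $j$ with $B_j=1$, or $n$ if there is none. Hence
\begin{equation}\label{eq:K}
P(K=k)=\frac{m}{k(k+1)}\quad\mbox{for $m\le k<n$},\qquad P(K=n)=\frac mn,
\end{equation}
and
\begin{equation}\label{eq:rep}
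X_{n,m}=S_{m-1}+\one(I<m)C_{K-I,m-I}\quad\mbox{where}\quad S_k=\sum_{k<j<n}(j-1)B_j.
\end{equation}
Given $(K,I)$, the last term in \eqref{eq:rep} is the cost of an independent run. For $m=1$ this is the Bernoulli representation $X_{n,1}=S_0=S_1$ used in \cite{HT}.

We will need some notation for power series. All those to which it is applied converge in a disc of radius greater than one. Write $a[x]$ for the coefficient of $z^x$ in $a$, and let $\bar a=(a(1)-a)/(1-z)$, so that $\bar a[y]=\sum_{x>y}a[x]$. A {\em weight} is a non-decreasing function $w$ with $w(0)=1$ and $w(x+y)\le w(x)w(y)$. Set
\[
\|a\|_w=\sum_{x\ge0}|a[x]|w(x)\quad\mbox{and}\quad N_w(a)=\|\bar a\|_w,
\]
omitting the subscript when $w=1$. The norm $\|\cdot\|_w$ is submultiplicative. The Wasserstein distance between two laws with probability generating functions $a$ and $b$ is $N(a-b)$. We also have
\begin{align}
N_w(ab)&\le N_w(a)\|b\|_w&&\mbox{if $a(1)=0$,}\label{eq:N1}\\
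N_w(ab)&\le2\sum_{i,j\ge1}|a[i]b[j]|\,(i\wedge j)\,w(i+j)&&\mbox{if $a(1)=b(1)=0$.}\label{eq:N2}
\end{align}
The first holds because $\overline{ab}=\bar ab$. For the second, write $ab=\sum_{i,j\ge1}a[i]b[j](z^i-1)(z^j-1)$ and note that $\overline{(z^i-1)(z^j-1)}$ has degree less than $i+j$ and has $2(i\wedge j)$ non-zero coefficients, each equal to $\pm1$.

The generating function of $T$ is $Q=\exp(\sum_{j=1}^n(z^j-1)/j)$. If $X$ has generating function $QR$, then $R(1)=1$, and dividing by $1-z$ gives
\begin{equation}\label{eq:cdf}
P(X\le x)=P(T\le x)-\sum_{y=0}^x\bar R[y]\,q(x-y)\quad\mbox{for integers $x\ge0$.}
\end{equation}

\subsection{Quickselect: the case $m=1$}\label{sec:m1}
When $m=1$ the list sizes may be generated by $v_0=n$ and $v_k=\lfloor v_{k-1}U_k\rfloor\le nU_1\cdots U_k$. By \eqref{eq:perp} this gives a coupling with $W_{n,1}\le D$, and so
\begin{equation}\label{eq:m1}
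d_1(W_{n,1},D)=-\mu_{n,1}=2h_n/n.
\end{equation}

From now until Section \ref{sec:T} we take $n\ge3$ unless stated otherwise. The generating function of $(j-1)B_j$ is $\beta_j=(j+z^{j-1})/(j+1)$. Here $\beta_1=1$, and for $j\ge2$
\[
\log\beta_j=\sum_{i\ge1}\frac{(-1)^{i-1}}{ij^i}\big(z^{i(j-1)}-1\big).
\]
We split off a Poisson factor, in the manner of the classical treatment of $\prod_k(1+z^k/k)$ in \cite{GK}, and obtain
\begin{equation}\label{eq:factor}
E[z^{X_{n,1}}]=\prod_{j=1}^{n-1}\beta_j=Qe^{A+\Lambda},
\end{equation}
where
\begin{align*}
A&=-\sum_{j=1}^{n-2}\frac{z^j-1}{j(j+1)}-\frac{z^{n-1}-1}{n-1}-\frac{z^n-1}{n}-\sum_{j=2}^{n-1}\frac{z^{2j-2}-1}{2j(j+1)},\\
\Lambda&=\sum_{j=2}^{n-1}\left(-\frac{z^{2j-2}-1}{2j^2(j+1)}+\sum_{i\ge3}\frac{(-1)^{i-1}}{ij^i}\big(z^{i(j-1)}-1\big)\right).
\end{align*}
Since $N(z^s-1)=s$,
\begin{equation}\label{eq:Lambda}
N(\Lambda)\le\sum_{j\ge2}\left(\frac{j-1}{j^2(j+1)}+\frac1{j^2}\right)=\sum_{j\ge2}\frac{2}{j(j+1)}=1.
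\end{equation}
With $k_y=\lfloor y/2\rfloor+2$, the least $j$ for which $2j-2>y$, telescoping gives
\begin{equation}\label{eq:Abar}
\bar A[y]=-\frac{\one(y<n)}{y+1}-\frac{\one(y<n-1)}{n}-\frac12\left(\frac1{k_y}-\frac1n\right)^+.
\end{equation}

\subsection{Case of $m\ge2$}
We begin by comparing different ranks. Write $\lest$ for the usual stochastic order, and let $\pr lr=C_{l+r+1,l+1}$ be the cost when $l$ elements lie below the target and $r$ above it. By symmetry $\pr lr=_d\pr rl$.

\begin{lemma}\label{lem:mono}
If $l\le l'$ and $r\le r'$ then $\pr lr\lest\pr{l'}{r'}$.
\end{lemma}
\noindent{\em Proof:} Take the list to be $\{-l,\ldots,r\}$ with target $0$. Attach independent uniform labels to the integers, and always choose as pivot the element of the current list with the least label. Elements $i$ and $j$ are then compared exactly when one of them has the least label in the shortest interval containing $0$, $i$ and $j$. This event does not depend on $l$ or $r$, so enlarging the list only adds comparisons. \bbox

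\begin{lemma}\label{lem:rank}
Let $\sigma_0=\sigma_1=0$ and $\sigma_2=15$. For $a\in\{0,1,2\}$,
\[
C_{n,a+1}\lest C_{n,m}+\sigma_a\quad\mbox{for all $n$ and $m$ with $a+1\le m\le n-a$.}
\]
\end{lemma}
\noindent{\em Proof:} The claim is that $\pr a{s-a}\lest\pr lr+\sigma_a$ when $l,r\ge a$ and $l+r=s$. We take $a=0,1,2$ in turn and use induction on $s$. By symmetry we may assume $l\le r$, and the case $l=a$ is trivial, so let $d=l-a\ge1$.

The law of $\pr lr-s$ is the uniform mixture of the $s+1$ laws of $0$, of $\pr ir$ for $0\le i<l$, and of $\pr lj$ for $0\le j<r$. Match the components for $\pr a{s-a}$ bijectively with those for $\pr lr$ by pairing $0$ with $0$, and
\[
\begin{array}{llcll}
{\rm(i)}&\pr i{s-a}&\mbox{with}&\pr{i+d}r&\mbox{for $0\le i<a$,}\\
{\rm(ii)}&\pr aj&\mbox{with}&\pr lj&\mbox{for $0\le j<a$,}\\
{\rm(iii)}&\pr a{a+i}&\mbox{with}&\pr ir&\mbox{for $0\le i<d$,}\\
{\rm(iv)}&\pr aj&\mbox{with}&\pr l{j-d}&\mbox{for $l\le j<s-a$.}
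\end{array}
\]
It suffices that each left member be dominated by its partner plus $\sigma_a$. For (i) this is the lemma with $i$ in place of $a$, and for (iv) it is the induction hypothesis. For (ii), and for (iii) when $i\ge a$, it follows from Lemma \ref{lem:mono}.

Consider (iii) with $i<a$. If $a=2$, the left member concerns at most six elements and is at most $\binom62=15$. If $a=1$ and $r\ge3$, then $\pr11\le3\le\pr0r$. The only case left is $a=1$, $l=r=2$, and there we treat (ii) and (iii) together. The equal mixture of $\pr10$ and $\pr11$ puts masses $1/2,1/6,1/3$ on $1,2,3$. It is therefore dominated by the common law of $\pr20$ and $\pr02$, which puts masses $2/3,1/3$ on $2,3$. \bbox

Next we introduce an approximation to $X_{n,m}$ of the form $X_{n,1}+Z$, with independent summands. Let
\[
Z=\one(I<m)\big((2K-2)\one(K<n)+(n-1)\one(K=n)\big),
\]
and let $X_{n,1}$ be independent of $(K,I)$. Note that $X_{n,1}=_dS_k+X_{k+1,1}$ for $k<n$, and that $S_k$ is independent of the event $\{K=k\}$. By \eqref{eq:rep}, the conditional laws of the two variables are then as follows, with independent summands in each entry.
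\begin{equation}\label{eq:table}
\begin{array}{l|l|l}
\mbox{given}&X_{n,m}&X_{n,1}+Z\\ \hline
I=m&S_{m-1}&S_{m-1}+X_{m,1}\\
I=i<m,\ K=k<n&S_k+k-1+C_{k-i,m-i}&S_k+k-1+(C_{k+1,1}-1)\\
I=i<m,\ K=n&C_{n-i,m-i}&C_{n,1}
\end{array}
\end{equation}
By \eqref{eq:K}, the generating function of $Z$ is
\[
V=\frac1m+(m-1)\left(\sum_{k=m}^{n-1}\frac{z^{2k-2}}{k(k+1)}+\frac{z^{n-1}}n\right).
\]
Set $g_m(y)=\bar A[y]+\bar V[y]$. Using \eqref{eq:Abar},
\begin{equation}\label{eq:g}
g_m(y)=(m-1)\left(\frac1{k_y\vee m}-\frac1n\right)^+-\frac12\left(\frac1{k_y}-\frac1n\right)^+-\frac{\one(y<n)}{y+1}+\frac{m-2}n\one(y<n-1).
\end{equation}
For $y$ well inside $(m,n)$ this is close to $2(m-2)/y$. The cancellation at $m=2$ is what removes the logarithm.

\medskip
\noindent{\em Proof of Theorem \ref{thm:main}:} The lower bound holds since $E|X-Y|\ge|E[X]-E[Y]|$. The cases $m\in\{1,n\}$, which include all those with $n\le2$, follow from \eqref{eq:m1}.

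Let $m=2$ and $n\ge3$. We pass from $X_{n,2}-1=nW_{n,2}$ to $nD$ in four steps. First, in each row of \eqref{eq:table} the entry for $X_{n,2}$ is dominated by the one for $X_{n,1}+Z$, because $X_{k,1}=_d\sum_{j<k}(j-1)B_j$ increases stochastically with $k$. Since
\[
E[Z]=\sum_{k=2}^{n-1}\left(\frac4{k+1}-\frac2k\right)+\frac{n-1}n=2h_n-3+\frac1n
\]
and $E[X_{n,2}]-E[X_{n,1}]=2h_n-4+2/n$, we obtain
\begin{equation}\label{eq:s1}
d_1(X_{n,2},X_{n,1}+Z)=1-1/n.
\end{equation}

Second, let $Z'$ be independent of $X_{n,1}$ and have the compound Poisson generating function $e^{V-1}$. We have $e^{V-1}-V=(V-1)^2\int_0^1(1-t)e^{t(V-1)}dt$ and $\|e^{t(V-1)}\|=1$. As $\bar V[y]\le1/k_y$, inequalities \eqref{eq:N1} and \eqref{eq:N2} give
\begin{equation}\label{eq:s2}
d_1(X_{n,1}+Z,X_{n,1}+Z')\le\sum_{i,j\ge1}V[i]V[j](i\wedge j)=\sum_{y\ge0}\bar V[y]^2\le\frac{\pi^2}3-2.
\end{equation}

Third, by \eqref{eq:factor}, $X_{n,1}+Z'$ has generating function $Qe^L$ with $L=A+\Lambda+V-1$. From \eqref{eq:g},
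\begin{equation}\label{eq:g2}
g_2(y)=\left(\frac1{2k_y}-\frac1{2n}\right)^+-\frac{\one(y<n)}{y+1}.
\end{equation}
Here $2k_y\ge y+3$, and $\sum_{y\ge0}(1/(y+1)-1/(2k_y))=\lim_{s\to\infty}(h_{2s}-h_{s+1}+1)=1+\log2$. Summing separately over $y<n$ and $y\ge n$,
\[
\sum_{y\ge0}|g_2(y)|\le\left(1+\log2+\frac12\right)+\int_n^{2n}\left(\frac1t-\frac1{2n}\right)dt=1+2\log2.
\]
With \eqref{eq:Lambda} this yields $N(L)\le2+2\log2$. For $0\le t\le1$ we have $Qe^{tL}=Q^{1-t}e^{t(V-1)}\prod_{j=2}^{n-1}\beta_j^t$, and the first two factors are probability generating functions. Thus
\[
\|Qe^{tL}\|\le\prod_{j\ge2}\left(\frac j{j+1}\right)^t\left(1-\frac1j\right)^{-t}=2^t.
\]
Applying \eqref{eq:N1} to $Qe^L-Q=L\int_0^1Qe^{tL}dt$ now gives
\begin{equation}\label{eq:s3}
d_1(X_{n,1}+Z',T)\le(2+2\log2)\int_0^12^tdt=2+\frac2{\log2}.
\end{equation}

Fourth, in the coupling \eqref{eq:Tcoup} the variable $T-1-nD$ has mean $-1$ and is at most $D-1$. Hence
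\begin{equation}\label{eq:s4}
d_1(T-1,nD)\le1+2E(D-1)^+=1+2E(1-D)^+=1+e^{-\gamma}.
\end{equation}
Adding \eqref{eq:s1}, \eqref{eq:s2}, \eqref{eq:s3} and \eqref{eq:s4}, we find $nd_1(W_{n,2},D)\le1+1.29+4.89+1.57<9$.

Now let $2\le m\le n-1$. Since $\mu_{n,m}=\int(F-F_{n,m})$,
\begin{equation}\label{eq:excess}
d_1(W_{n,m},D)-\mu_{n,m}=2\int_{-\infty}^\infty\big(F_{n,m}(x)-F(x)\big)^+dx.
\end{equation}
Lemma \ref{lem:rank} gives $F_{n,m}\le F_{n,2}$. Therefore \eqref{eq:excess} is at most $d_1(W_{n,2},D)-\mu_{n,2}\le13/n$. \bbox

\section{Proofs of Theorems \ref{thm:two} and \ref{thm:three}}\label{sec:fine}
In this section $n$ exceeds a suitable absolute constant. The finitely many remaining cases only affect the implied constants.

For $m\in\{2,3\}$ define $\widetilde X_{n,m}$ by replacing $C_{K-I,m-I}$ in \eqref{eq:rep} with $C_{K-m+1,1}$. Then $\widetilde X_{n,2}=X_{n,2}$, and $\widetilde X_{n,3}\lest X_{n,3}$ by Lemma \ref{lem:mono}. Let $\Pi_k$ be the product of those $\beta_j$, $1\le j<n$, for which $k-m<j\le k$. The generating function of $C_{k-m+1,1}$ is $z^{k-m}\prod_{j\le k-m}\beta_j$. Conditioning as in \eqref{eq:table} and using \eqref{eq:factor}, we see that $\widetilde X_{n,m}$ has generating function $QR$, where $R=e^{A+\Lambda}\widetilde V$ and
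\[
\widetilde V=\frac1{m\Pi_{m-1}}+(m-1)\left(\sum_{k=m}^{n-1}\frac{z^{2k-m-1}}{k(k+1)\Pi_k}+\frac{z^{n-m}}{n\Pi_n}\right).
\]
Put $\lambda=n^{1/(10n)}$.

\begin{lemma}\label{lem:weight}
Let $m\in\{2,3\}$, and let $w(y)$ be either $1+y/\log^2n$ or $\lambda^y$. Then
\[
\sum_{y\ge0}\big|\bar R[y]-g_m(y)\big|\,w(y)=O(1).
\]
\end{lemma}
\noindent{\em Proof:} The sum is $N_w(R-A-V)$. Both weights satisfy
\begin{equation}\label{eq:w}
w(j)\le\frac{3j}4\ \mbox{ for $2\le j\le n$},\quad\mbox{and}\quad\sum_{j=1}^n\frac{\log(ej)}{j^2}w(5j)+\frac{\log n}nw(5n)=O(1).
\end{equation}
For the second weight this follows from $\lambda^j\le j^{1/10}$, valid for $3\le j\le n$.

For $i\ge3$ and $2\le j\le n$ we have $w(ij)\le w(3j)(3j/4)^{i-3}$. As $N_w(z^s-1)\le sw(s)$,
\[
N_w(\Lambda)\le\sum_{j=2}^{n-1}\left(\frac{w(2j)}{j^2}+\sum_{i\ge3}\frac{w(ij)}{j^{i-1}}\right)\le5\sum_{j=2}^{n-1}\frac{w(3j)}{j^2}=O(1).
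\]
Since $\Lambda=(z-1)\bar\Lambda$, also $\|\Lambda\|_w=O(1)$.

The series $A$ and $V-1$ vanish at $1$, and for $j\ge1$ their $j^{th}$ coefficients are $O(\nu(j))$, where $\nu(j)=j^{-2}\one(j\le2n)+n^{-1}\one(n-1\le j\le n)$. So $\|A\|_w$ and $\|V\|_w$ are $O(1)$ by \eqref{eq:w}. As $\sum_{i\le j}i\nu(i)=O(\log(ej))$, \eqref{eq:N2} and \eqref{eq:w} give
\[
N_w(A^2)+N_w(A(V-1))=O\Big(\sum_{j\ge1}\nu(j)\log(ej)w(2j)\Big)=O(1).
\]
In the identity
\begin{equation}\label{eq:linear}
e^{A+\Lambda}V-A-V=(e^\Lambda-1)e^AV+(e^A-1-A)V+A(V-1),
\end{equation}
the first two terms on the right are $\Lambda$ and $A^2$ multiplied by series of bounded norm. By \eqref{eq:N1} we conclude that $N_w(e^{A+\Lambda}V-A-V)=O(1)$.

By \eqref{eq:N1} again, it remains to show that $N_w(\widetilde V-V)=O(1)$. We have
\[
\widetilde V-V=\frac{1-\Pi_{m-1}}{m\Pi_{m-1}}+(m-1)\left(\sum_{k=m}^{n-1}\frac{z^{2k-m-1}-z^{2k-2}\Pi_k}{k(k+1)\Pi_k}+\frac{z^{n-m}-z^{n-1}\Pi_n}{n\Pi_n}\right).
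\]
The numerator containing $\Pi_k$ is the difference of the generating functions of two variables $Y\le Y'\le5k$ with $E[Y'-Y]\le5$. Its $N_w$ value is therefore at most $5w(5k)$. For $2\le j<n$, a geometric series and \eqref{eq:w} give $\|1/\beta_j\|_w\le(1+1/j)(1-w(j)/j)^{-1}\le6$, whence $\|1/\Pi_k\|_w\le6^3$. The claim follows from \eqref{eq:N1} and \eqref{eq:w}. \bbox

\subsection{The case $m=2$}
\noindent{\em Proof of Theorem \ref{thm:two}:} Let $\varphi(v)=v^{-1}\one(1\le v<2)-\frac12\one(0\le v<2)$, and define $r$ by
\[
\bar R[y]=\frac1n\varphi(y/n)+r(y).
\]
By \eqref{eq:g2}, $g_2(y)-\varphi(y/n)/n$ is $O((y+1)^{-2})$ and vanishes for $y\ge2n$. Lemma \ref{lem:weight} with the first weight thus gives $\sum_yy|r(y)|=O(\log^2n)$. Also $\sum_y\bar R[y]=R'(1)=E[X_{n,2}]-E[T]=-3+2/n$ and $\int\varphi=\log2-1$, so that
\[
\sum_{y\ge0}r(y)=-2-\log2+O(1/n).
\]

For $x\ge0$ put $j=\lfloor nx\rfloor+1$, so that $F_{n,2}(x)=P(X_{n,2}\le j)$. Write $\approx$ between functions of $x$ whose difference has $L^1[0,\infty)$ norm $O(\log^2n/n)$. We evaluate the terms of \eqref{eq:cdf} in turn.

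Since $q$ vanishes on the negative integers, and is non-increasing and at most $1/n$ on the others, $\sum_i|q(i-y)-q(i)|\le2y/n$. Together with \eqref{eq:Tfine} this gives
\begin{equation}\label{eq:t1}
n\sum_yr(y)q(j-y)\approx nq(j)\sum_yr(y)\approx-(2+\log2)p(x).
\end{equation}
By \eqref{eq:Tfine} and the bounded variation of $p$, the $L^1$ distance between $nq(j-y)$ and $p(x-v)$ is $O(1/n)$ whenever $|v-y/n|\le1/n$. As $\varphi$ also has bounded variation, \eqref{eq:p} yields
\begin{equation}\label{eq:t2}
\sum_y\varphi(y/n)q(j-y)\approx\int_0^2\varphi(v)p(x-v)\,dv=\psi(x)-\tfrac12xp(x).
\end{equation}
Lastly, with $\{nx\}$ the fractional part of $nx$, both parts of \eqref{eq:Tfine} and a Taylor expansion of $F$ give
\begin{align}
nP(T\le j)&=nP(T+U\le nx)+(1-\{nx\})nq(j-1)+nq(j)\nonumber\\
&\approx nF\left(\frac{nx}{n+1/2}\right)+(2-\{nx\})p(x)\nonumber\\
&\approx nF(x)-\tfrac12xp(x)+(2-\{nx\})p(x).\label{eq:t3}
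\end{align}
Subtracting \eqref{eq:t1} and \eqref{eq:t2} from \eqref{eq:t3}, we obtain from \eqref{eq:cdf} that
\[
n\big(F_{n,2}(x)-F(x)\big)\approx(4+\log2-\{nx\})p(x)-\psi(x).
\]
We integrate the absolute value. Replacing $p$ and $\psi$ on each interval $[k/n,(k+1)/n)$ by their values at $k/n$ costs $O(1/n)$ in total, as both have bounded variation, and on each such interval $4-\{nx\}$ runs uniformly over $(3,4]$. So the integral over $x\ge0$ is $\kappa+O(\log^2n/n)$. Negative $x$ contribute $P(X_{n,2}=0)=1/n$ to $nd_1(W_{n,2},D)$, and the expansion follows.

Since $\int\psi=\log2-1/2$, the triangle inequality gives $\kappa\le3+2\log2$, and the integral defining $\kappa$ equals $4$ when the absolute value is removed. For $x\ge2$, monotonicity and \eqref{eq:p} give $\psi(x)\ge(\log2-\frac12)p(x-1)\ge(\log2-\frac12)xp(x)$. The expression inside the absolute value is thus negative for large $x$, and $\kappa>4$. \bbox

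\subsection{Case of $m\ge3$}
We will show that $F_{n,m}\le F$ except very near the origin and far out in the tail. For this we need to know that $q$ does not fall too quickly.

\begin{lemma}\label{lem:ratio}
For all large $n$, $q(x-y)\le\lambda^yq(x)$ for integers $0\le y\le x\le2n^{51/50}$.
\end{lemma}
\noindent{\em Proof:} Let $\eta(x)=q(x-1)/q(x)-1$. By \eqref{eq:qrec}, $\eta(x)=0$ for $1\le x\le n$, and
\[
\frac1{\eta(x)}=\sum_{i=1}^n\frac{q(x-1-n+i)}{q(x-1-n)}\quad\mbox{for $x>n$.}
\]
Let $M=\lfloor n/2\rfloor$ and $\epsilon>0$. If $\eta\le\epsilon$ on $[1,x-M]$, then the first $M$ terms of this sum add up to at least $\sum_{i=1}^M(1+\epsilon)^{-i}$, and hence $\eta(x)\le\epsilon/(1-(1+\epsilon)^{-M})$. Take $\epsilon_0=\log n/(20n)$, for which $(1+\epsilon_0)^{-M}\le2n^{-1/40}$ when $n$ is large. By induction on $k$,
\[
\eta\le\epsilon_0(1-2n^{-1/40})^{-k}\quad\mbox{on $[1,n+kM]$.}
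\]
For $k=\lceil5n^{1/50}\rceil$ and large $n$, this interval contains $[1,2n^{51/50}]$ and the bound is at most $2\epsilon_0=\log\lambda\le\lambda-1$. \bbox

\noindent{\em Proof of Theorem \ref{thm:three}:} By \eqref{eq:g}, $g_3(y)\ge0$ for $y\ge n$, while for $2\le y<n$
\[
g_3(y)\ge\frac3{y+4}-\frac1{y+1}-\frac3{2n}\ge\frac1{2(y+1)}-\frac9{(y+1)^2}.
\]
The final lower bound clearly holds for $y=0,1$ too. Let $R$ be the series belonging to $\widetilde X_{n,3}$. Lemma \ref{lem:weight} and \eqref{eq:w}, with the second weight, show that
\[
\bar R[y]\ge\frac{\one(y<n)}{2(y+1)}-u(y)\quad\mbox{where $u\ge0$ and}\quad\sum_{y\ge0}u(y)\lambda^y=O(1).
\]
Insert this in \eqref{eq:cdf}, using $q(x-y)\ge q(x)$ for the first term and Lemma \ref{lem:ratio} for the second. For integers $1\le x\le2n^{51/50}$ we get
\[
P(T\le x)-P(\widetilde X_{n,3}\le x)\ge q(x)\left(\tfrac12\log(x\wedge n)-O(1)\right).
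\]
On the same range $P(x-17<T\le x)\le17\lambda^{16}q(x)\le18q(x)$. Hence there is an absolute integer $t_0\ge2$ such that, for all large $n$,
\[
P(\widetilde X_{n,3}\le x)\le P(T\le x-17)\quad\mbox{for $t_0\le x\le2n^{51/50}$.}
\]
Now let $3\le m\le(n+1)/2$. Lemma \ref{lem:rank} gives $\widetilde X_{n,3}\lest X_{n,m}+15$. So for real $t\in[t_0,n^{51/50}]$, using \eqref{eq:Tcoup} in the last step,
\begin{equation}\label{eq:dom}
F_{n,m}(t/n)=P(X_{n,m}\le\lfloor t\rfloor+1)\le P(\widetilde X_{n,3}\le\lfloor t\rfloor+16)\le P(T\le\lfloor t\rfloor-1)\le F(t/n).
\end{equation}

Near the origin we can compute exactly. Conditioning on the first pivot, for $t\ge-1$,
\[
nF_{n,m}(t/n)=1+\sum_{k=m}^{n-1}P(C_{k,m}\le t+1)+\sum_{i=1}^{m-1}P(C_{n-i,m-i}\le t+1).
\]
A list of size $k$ costs at least $k-1$ comparisons, and $p=e^{-\gamma}$ on $[0,1]$. Therefore
\begin{equation}\label{eq:origin}
n\big(F_{n,m}(t/n)-F(t/n)\big)=b_m(t)-e^{-\gamma}t^+\quad\mbox{for $-1\le t<n-m-1$.}
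\end{equation}
Fixing $m$ and $t\ge t_0$ and taking $n$ large, \eqref{eq:dom} and \eqref{eq:origin} show that the integrand defining $c_m$ vanishes on $[t_0,\infty)$, so $c_m$ is finite. Since $b_m\ge1$ we have $c_m\ge2\int_{-1}^\infty(1-e^{-\gamma}t^+)^+dt=2+e^\gamma$. Equality holds when $m>t_0+2$, for then $b_m=1$ on $[-1,t_0]$.

As $n-m\ge(n-1)/2$, the range in \eqref{eq:origin} contains $[-1,t_0]$ for all large $n$, uniformly in $m$. So $x\le t_0/n$ contributes exactly $c_m/n^2$ to the right side of \eqref{eq:excess}. By \eqref{eq:dom} the range $t_0/n\le x\le n^{1/50}$ contributes nothing. The rest contributes at most $2\int_{n^{1/50}}^\infty(1-F(x))dx=O(e^{-n^{1/50}})$. \bbox

\section{Proof of Theorem \ref{thm:kol}}\label{sec:kol}
We first show that the approximation by $X_{n,1}+Z$ is accurate uniformly in $m$.

\begin{lemma}\label{lem:Z}
For $1\le m\le(n+1)/2$,
\[
d_1(X_{n,m},X_{n,1}+Z)=O(m)\quad\mbox{and}\quad d_K(X_{n,m},X_{n,1}+Z)=O(m/n).
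\]
\end{lemma}
\noindent{\em Proof:} When $m=1$ we have $Z=0$, so let $m\ge2$. For $1\le k<n$ the generating function of $S_k$ is $\frac{k+1}n\prod_{k<j<n}(1+z^{j-1}/j)$. The coefficients of this product are bounded by those of $f=\exp(\sum_{j\ge k}z^j/j)$. These satisfy $f[0]=1$ and $xf[x]=\sum_{y\le x-k}f[y]$, so $f[x]\le1/k$ for $x\ge1$ by induction. Thus $P(S_k=0)=(k+1)/n$ and $P(S_k=x)\le2/n$ for $x\ge1$. Conditioning on $S_k$ shows that, for integer valued $Y,Y'$ independent of it,
\begin{equation}\label{eq:smooth}
d_K(S_k+Y,S_k+Y')\le\frac{k+1}nd_K(Y,Y')+\frac2nd_1(Y,Y').
\end{equation}
Since $X_{n,1}=S_1$, we also see that every atom of $C_{n,1}$ has mass at most $2/n$.

Both distances are convex under mixing, so we may treat the rows of \eqref{eq:table} separately. In the first row the two distances are at most $m$ and $3m/n$, by $E[X_{m,1}]\le m$ and \eqref{eq:smooth}.

For $k\ge m$, Lemma \ref{lem:mono} places each of $C_{k-i,m-i}$, $C_{k,1}$ and $C_{k+1,1}$ between $C_{k-m+1,1}$ and $C_{k+m,m}$ in stochastic order. The Wasserstein distance in the second row, and in the third with $k=n$, is therefore at most
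\[
\delta_k:=1+E[C_{k+m,m}]-E[C_{k-m+1,1}]=O(m\log(ek/m)),
\]
where we used \eqref{eq:mu} and $h_k\le m\log(ek/m)$. In the second row take $Y=C_{k-i,m-i}$ and $Y'=C_{k+1,1}-1$, coupled so that $E|Y-Y'|\le\delta_k$. The atoms of $Y'$ have mass at most $2/k$, so for every $t>0$
\[
d_K(Y,Y')\le P(|Y-Y'|>t)+2t/k\le\delta_k/t+2t/k.
\]
The choice $t=\sqrt{k\delta_k}$ gives $d_K(Y,Y')\le3\sqrt{\delta_k/k}$. Averaging over \eqref{eq:K} and applying \eqref{eq:smooth},
\begin{align*}
d_1(X_{n,m},X_{n,1}+Z)&\le m+\sum_{k\ge m}\frac{m\delta_k}{k(k+1)}+\frac mn\delta_n=O(m),\\
d_K(X_{n,m},X_{n,1}+Z)&\le\frac{3m}n+\frac mn\sum_{k\ge m}\left(\frac{3\sqrt{\delta_k}}{k^{3/2}}+\frac{2\delta_k}{k(k+1)}\right)+\frac mn=O\left(\frac mn\right),
\end{align*}
as claimed. \bbox

\noindent{\em Proof of Theorem \ref{thm:kol}:} The cases $n\le2$ are trivial. The generating function of $X_{n,1}+Z$ is $QR$, where now $R=e^{A+\Lambda}V$. We use \eqref{eq:linear} with $w=1$. The series $A$ and $\Lambda$ do not depend on $m$, and $\|V\|=1$, so the first two terms on its right side have $N$ value $O(1)$, as in the proof of Lemma \ref{lem:weight}. For the third, $A[i]\le0$ for $i\ge1$, so \eqref{eq:N2} gives
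\[
N(A(V-1))\le2\sum_{y\ge0}|\bar A[y]|\,\bar V[y]=O\Big(\sum_{y\ge0}\frac m{(y+1)^2}\Big)=O(m).
\]
By \eqref{eq:g}, $g_m(y)$ is $O(1)$ for $y<2m$, equals $2(m-2)/y+O(m/y^2+m/n)$ for $2m\le y<n$, is $O(m/n)$ for $n\le y<2n$, and vanishes for $y\ge2n$. Hence
\begin{equation}\label{eq:Rm}
\sum_{y\ge0}\left|\bar R[y]-\frac{2(m-2)}y\one(m\le y<n)\right|=O(m).
\end{equation}

Again put $j=\lfloor nx\rfloor+1$, and write $\simeq$ between functions of $x\ge0$ whose difference has $L^1$ and $L^\infty$ norms $O(m/n)$. Lemma \ref{lem:Z}, \eqref{eq:cdf}, \eqref{eq:Rm} and $q\le1/n$ give
\[
F_{n,m}(x)\simeq P(T\le j)-2(m-2)\sum_{m\le y<n,\ y\le j}\frac{q(j-y)}y.
\]
By \eqref{eq:Tcoup}, $P(T\le j)$ lies between $F(nx/(n+1))$ and $F(x+2/n)$, so $P(T\le j)\simeq F(x)$. By Theorem \ref{thm:T}, for $j\ge y$ the difference $q(j-y)-q(j)$ lies in $[0,y/n^2]$, and its sum over $j\ge y$ is at most $y/n$. We may therefore replace $q(j-y)$ by $q(j)$. The remaining sum of $1/y$ is $\log^+(n(x\wedge1)/m)+O(1)$, and $q(j)=p(x)/n+O(e^{-x}/n^2)$ by \eqref{eq:Tfine}. This proves \eqref{eq:edge}.

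On the negative half line, $F_{n,m}$ vanishes outside $[-1/n,0)$ and is at most $P(X_{n,1}=0)=2/n$ by Lemma \ref{lem:rank}. The formula for $d_K$ follows, because $p(x)\log^+(n(x\wedge1)/m)$ attains its maximum $e^{-\gamma}\log(n/m)$ at $x=1$.

Finally, let $\mu=\mu_{n,m}$. The $L^1$ distance between $p(x)\log^+(n(x\wedge1)/m)$ and $p(x)\log(n/m)$ is at most $\int_0^1\log(1/x)dx=1$. So \eqref{eq:edge} and \eqref{eq:mu} show that $F_{n,m}$ is within $O(m/n)$ of $F-\mu p$ in $L^1(\mathbb R)$. As $p$ has bounded variation, $F(\cdot-\mu)$ is within $O(\mu^2)$ of the same function, and $\mu^2=O(m/n)$ by \eqref{eq:mu}. \bbox

\noindent{\em Proof of Corollary \ref{cor:order}:} In the given range $m=O(1+|m-2|\log(n/m))$, so the upper bounds follow from Theorems \ref{thm:main} and \ref{thm:kol} and \eqref{eq:mu}.

With probability $1/n$ the first pivot is the target, and then $W_{n,m}<0$. Otherwise the next list has at least $m$ elements, and $W_{n,m}\ge(m-2)/n$. Hence
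\[
nd_K(W_{n,m},D)\ge\max\{1,e^{-\gamma}(m-2)-1\}\ge cm
\]
for an absolute $c>0$. A suitable convex combination of this inequality and the estimate in Theorem \ref{thm:kol} gives the lower bound for $d_K$.

For $d_1$, the inequality $d_1(W_{n,m},D)\ge|\mu_{n,m}|$ suffices when $m=2$. By \eqref{eq:mu} it also suffices when $m\ne2$ and $m\le\epsilon n$, for a small absolute $\epsilon>0$. When $m>\epsilon n$ we need only a constant lower bound. As $F$ is 1-Lipschitz, $d_1(W_{n,m},D)\ge d_K(W_{n,m},D)^2/2\ge(c\epsilon)^2/2$. \bbox

\section{Proof of Theorem \ref{thm:T}}\label{sec:T}
The recursion \eqref{eq:qrec} is standard, see \cite{ABT}. The case $n=1$ of the fixed point identity appears in the simulation method of Devroye and Fawzi \cite{DF}. Inequalities of the same kind as \eqref{eq:sandwich} below are given, for permutations without long cycles, by Ford \cite{Fo}. We will use Theorem 1.5 of \cite{Go} with $\theta=1$, which states that every non-negative $W$ with finite mean satisfies
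\begin{equation}\label{eq:Go}
d_1(W,D)\le2d_1(W,W^*).
\end{equation}

\noindent{\em Proof:} Comparing coefficients in $zQ'=Q\sum_{j=1}^nz^j$ gives the first identity in \eqref{eq:qrec}, and subtracting it at $x-1$ from itself at $x$ gives the second. The stated bounds on $q$ follow, since $q(0)=e^{-h_n}\le1/n$ and $q(x-1-n)=0$ for $x\le n$. Let $M=T+n+1$. Summing the second identity, for integers $x\ge0$,
\[
q(x)=\sum_{y>x}\frac{q(y-1-n)}y=E\left[\frac{\one(x<M)}M\right]=P(\lfloor UM\rfloor=x),
\]
which is the fixed point identity.

Let $f_u(t)=\lfloor u(t+n+1)\rfloor$, and take $T$ independent of $U_1,U_2,\ldots$. Then $T_k=f_{U_1}\circ\cdots\circ f_{U_k}(T)$ has the law of $T$. Iterating the inequalities $f_u(t)+1\ge u(n+(t+1))$ and $f_u(t)\le u((n+1)+t)$ gives
\[
nD_k-1\le T_k\le(n+1)D_k+U_1\cdots U_kT,
\]
where $D_k$ is the $k^{th}$ partial sum of \eqref{eq:perp}. Letting $k\to\infty$ yields $nD-1\lest T\lest(n+1)D$, and the quantile coupling of $T$ and $D$ realizes both inequalities in \eqref{eq:Tcoup} at once.

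In that coupling $n(D+1)\le M\le(n+1)(D+1)$. For real $t\ge0$ we have $q(\lfloor t\rfloor)=E[\one(t<M)/M]$, while $D=_dU(D+1)$ gives $p(t)=E[\one(t<D+1)/(D+1)]$. Hence
\begin{equation}\label{eq:sandwich}
\frac1{n+1}\,p\left(\frac tn\right)\le q(\lfloor t\rfloor)\le\frac1n\,p\left(\frac t{n+1}\right),
\end{equation}
and the first claim in \eqref{eq:Tfine} follows from the decay of $p$ and $p'$.

For the second, let $s=n+1/2$ and $W=(T+U_1)/s$. As $M$ is an integer, the fractional part of $UM$ is uniform and independent of $\lfloor UM\rfloor$. Thus
\[
sW=_dUM\quad\mbox{while}\quad sW^*=_dU(M+U_1-1/2).
\]
For smooth $h$ with $|h'|\le1$, the function $\phi(a)=Eh(Ua)$ has derivative $\phi'(a)=a^{-2}\int_0^ath'(t)dt$, so $|\phi''(a)|\le2/a\le2/s$ for $a\ge s$. The variable $U_1-1/2$ is independent of $M$, with mean zero and variance $1/12$, and Taylor's formula gives
\[
|Eh(sW^*)-Eh(sW)|=|E\phi(M+U_1-1/2)-E\phi(M)|\le\frac1{12s}.
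\]
By \eqref{eq:Go} and scaling, $d_1(sW,sD)\le2d_1(sW,sW^*)\le1/(6n)$. \bbox

\begin{thebibliography}{99}
\bibitem{ABT} R. Arratia, A. D. Barbour and S. Tavar\'e. {\em Logarithmic Combinatorial Structures: a Probabilistic Approach}. European Mathematical Society, 2003.
\bibitem{Bh} C. Bhattacharjee. Dickman approximation of randomly weighted sums via Stein's method. arXiv:2606.27875, 2026.
\bibitem{BG} C. Bhattacharjee and L. Goldstein. Dickman approximation in simulation, summations and perpetuities. {\em Bernoulli} 25, 2019. arXiv:1706.08192.
\bibitem{BS} C. Bhattacharjee and M. Schulte. Dickman approximation of weighted random sums in the Kolmogorov distance. arXiv:2211.10171, 2022.
\bibitem{BT} R. de la Bret\`eche and G. Tenenbaum. On strong and almost sure local limit theorems for a probabilistic model of the Dickman distribution. arXiv:2012.00528, 2020.
\bibitem{DF} L. Devroye and O. Fawzi. Simulating the Dickman distribution. {\em Statist. Probab. Lett.} 80:242--247, 2010.
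\bibitem{Di} K. Dickman. On the frequency of numbers containing prime factors of a certain relative magnitude. {\em Ark. Mat. Astr. Fys.} 22A(10):1--14, 1930.
\bibitem{FH} J. A. Fill and W.-C. Hung. Density functions for QuickQuant and QuickVal. arXiv:2109.14749, 2021.
\bibitem{Fo} K. Ford. Cycle type of random permutations: a toolkit. arXiv:2104.12019, 2021.
\bibitem{Go} L. Goldstein. Non-asymptotic distributional bounds for the Dickman approximation of the running time of the Quickselect algorithm. {\em Electron. J. Probab.} 23, 2018. arXiv:1703.00505.
\bibitem{GK} D. H. Greene and D. E. Knuth. {\em Mathematics for the Analysis of Algorithms}. Third edition, Birkh\"auser, 1990.
\bibitem{GR} R. Gr\"ubel and U. R\"osler. Asymptotic distribution theory for Hoare's selection algorithm. {\em Adv. Appl. Probab.} 28:252--269, 1996.
\bibitem{Ho} C. A. R. Hoare. Algorithm 65: Find. {\em Commun. ACM} 4:321--322, 1961.
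\bibitem{HT} H.-K. Hwang and T.-H. Tsai. Quickselect and the Dickman function. {\em Combin. Probab. Comput.} 11:353--371, 2002.
\bibitem{Kn} D. E. Knuth. Mathematical analysis of algorithms. In {\em Information Processing 71}, pages 19--27. North-Holland, 1972.
\bibitem{KM} B. Kodaj and T. F. M\'ori. On the number of comparisons in Hoare's algorithm ``FIND''. {\em Studia Sci. Math. Hungar.} 33:185--207, 1997.
\bibitem{Te} G. Tenenbaum. {\em Introduction to Analytic and Probabilistic Number Theory}. Third edition, American Mathematical Society, 2015.
\end{thebibliography}

\end{document}
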